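\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\ue}{\mathbf e}\newcommand{\uf}{\mathbf f}\newcommand{\uu}{\mathbf u}
\newcommand{\uv}{\mathbf v}\newcommand{\uw}{\mathbf w}\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}\newcommand{\uz}{\mathbf z}

\title{The best constant in uniform approximation\\ to a real number and its square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $\gamma=(1+\sqrt5)/2$, and let $\xi$ be a real number which is not algebraic of degree at most $2$. In 1969, H.~Davenport and W.~M.~Schmidt \cite[Theorem 1a]{DS} considered the system
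\begin{equation}\label{sys}
|x_0|\le X,\qquad |x_0\xi-x_1|\le cX^{-1/\gamma},\qquad |x_0\xi^2-x_2|\le cX^{-1/\gamma}.
\end{equation}
They proved that, when $c>0$ is small enough in terms of $\xi$, it has no non-zero integer solution for an unbounded set of values of $X$. Write $\cE(c)$ for the set of those $\xi$ for which, on the contrary, \eqref{sys} has such a solution for every $X\ge1$. The main theorem of D.~Roy in \cite[Theorem 1.1]{R1} says that the union of the sets $\cE(c)$ is countably infinite and consists of transcendental numbers. These are the \emph{extremal} numbers.

Later work has dealt with the exponent and with the underlying curve. The uniform exponents of the pairs $(\xi,\xi^2)$ are dense in $[1/2,1/\gamma]$ \cite{Rexp}, and countability persists for exponents near $1/\gamma$ (see \cite{Ze} and \cite[\S4]{Rcon}). The theorem has been extended to conics \cite{Rcon} and to quadratic hypersurfaces \cite{PR}. These results leave open which constants $c$ can occur at the critical exponent, and how large the individual sets $\cE(c)$ are. Our first theorem strengthens both the existence and the countability in Roy's theorem: every positive constant occurs, and it occurs only finitely often in a bounded interval.

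\begin{theorem}\label{T1}
The set $\cE(c)$ is infinite for every $c>0$. More precisely, there are absolute constants $\kappa_1,\kappa_2>0$ with the following properties.
\begin{itemize}
\item[(i)] For each integer $p\ge\kappa_1\max\{1,c^{-\gamma^4}\}$, some $\xi\in\cE(c)$ satisfies $|\xi-p|<1/2$.
\item[(ii)] For each $R\ge1$, at most $(2+c+R)^{\kappa_2}$ elements of $\cE(c)$ lie in $[-R,R]$.
\end{itemize}
\end{theorem}

In particular, the constant of Davenport and Schmidt cannot be taken independent of $\xi$. To measure the dependence, let $c(\xi)$ be the infimum of the numbers $c$ for which \eqref{sys} has a non-zero integer solution for all large $X$. Thus $c(\xi)<\infty$ exactly when $\xi$ is extremal. We obtain an asymptotically exact lower bound for this quantity.

\begin{theorem}\label{T2}
Every extremal number $\xi$ satisfies
\[
c(\xi)\ge(4|\xi|+2)^{-1/\gamma^3}.
\]
The exponent $1/\gamma^3$ and the factor $4$ are optimal. Indeed, as $\xi$ runs through the extremal numbers,
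\[
\limsup_{|\xi|\to\infty}\big(c(\xi)^{-\gamma^3}-4|\xi|\big)=-2\gamma^3 .
\]
\end{theorem}

\begin{theorem}\label{T3}
The values of $c(\xi)$ at extremal numbers are dense in $(0,\infty)$.
\end{theorem}

Most of the argument applies to any conic. Let $q\in\Z[x_0,x_1,x_2]$ be a non-degenerate indefinite quadratic form. Let $\cC$ be the set of its real zeros $\Xi=(1,\xi_1,\xi_2)$ with $\Q$-linearly independent coordinates. Define $c(\Xi)$ as above, with $\xi_1,\xi_2$ in place of $\xi,\xi^2$, and put
\[
s(\Xi)=|(\partial q/\partial x_1)(\Xi)|+|(\partial q/\partial x_2)(\Xi)|.
\]

\begin{theorem}\label{T4}
We have $c(\Xi)^{-\gamma^3}\le2^\gamma s(\Xi)$ for each $\Xi\in\cC$. If the conic is a parabola or a hyperbola, there is a sequence of points of $\cC$ along which $s(\Xi)\to\infty$ and $c(\Xi)^{-\gamma^3}/s(\Xi)$ is bounded away from $0$. Hence $\inf_{\cC}c(\Xi)>0$ if and only if the conic is an ellipse.
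\end{theorem}

Finally, the same results govern the constant in the dual statement \cite[Theorem 1.2]{R1}. Let $c^*(\xi)$ be the infimum of the numbers $c$ for which the system $|u_1|,|u_2|\le H$, $|u_0+u_1\xi+u_2\xi^2|\le cH^{-\gamma^2}$ has a non-zero integer solution for all large $H$.

\begin{theorem}\label{T5}
Every extremal number $\xi$ satisfies $c^*(\xi)=c(\xi)^{\gamma^2}$.
\end{theorem}

So $c^*(\xi)$ can be arbitrarily small too. This contrasts with the criterion of B.~Arbour and Roy \cite{AR}, where the further condition $|u_0|\le H$ leads to the absolute lower bound $1/4$.

The order of magnitude of our lower bounds is implicit in the argument of Davenport and Schmidt (see the end of \cite[\S3]{Rcon}). What is new is that this order is attained, together with the exact constants. Our results are optimal for $c(\xi)$, which concerns large $X$. When all $X\ge1$ are required, they only place the least absolute value of an element of $\cE(c)$ between the orders $c^{-\gamma^3}$ and $c^{-\gamma^4}$ as $c\to0$. We have not optimized $\kappa_2$.

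Sections 2 and 3 rework the analysis of \cite[\S5]{R1} and \cite[\S4]{Rcon} with constants that are uniform in $\Xi$, and deduce finiteness. The lower bounds are proved in Sections 4 and 5. Section 6 contains the matching constructions, and Section 7 treats the dual problem.

\medskip\noindent{\bf Notation.} We use the maximum norm $\|\ \|$. The symbol $U\asymp V$ stands for $U\ll V\ll U$, and $U\sim V$ means that $U/V$ tends to $1$. The dependence of the implied constants is specified as we go.

\section{Preliminary estimates}

Put $B(\ux,\uy)=q(\ux+\uy)-q(\ux)-q(\uy)$ and fix $\Xi\in\cC$. For $\ux\in\R^3$, write
\[
\ue(\ux)=x_0\Xi-\ux=(0,e_1(\ux),e_2(\ux))\quad\text{and}\quad L(\ux)=\|\ue(\ux)\|.
\]
We identify $\{0\}\times\R^2$ with $\R^2$. On this plane we set $[\uv,\uw]=v_1w_2-v_2w_1$ and $\ell(\uv)=B(\Xi,\uv)$, so that
\[
|[\uv,\uw]|\le2\|\uv\|\,\|\uw\|\quad\text{and}\quad|\ell(\uv)|\le s(\Xi)\|\uv\|.
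\]
Since $q(\Xi)=0$, multilinearity gives
\begin{align}
q(\ux)&=-x_0\ell(\ue(\ux))+q(\ue(\ux)),\label{q}\\
B(\ux,\uy)&=-x_0\ell(\ue(\uy))-y_0\ell(\ue(\ux))+B(\ue(\ux),\ue(\uy)),\label{B}\\
\det(\ux,\uy,\uz)&=x_0[\ue(\uy),\ue(\uz)]-y_0[\ue(\ux),\ue(\uz)]+z_0[\ue(\ux),\ue(\uy)].\label{det}
\end{align}

In this section and the next, we fix $c>0$ and $R\ge\|\Xi\|$, and put $P=2+c+R$. Here $U\ll V$ means $U\le P^\kappa V$ with $\kappa$ depending only on $q$.

Following \cite[\S4]{Rcon}, we use the map $\sigma_\ux(\uy)=B(\ux,\uy)\ux-q(\ux)\uy$. Direct expansion shows that
\begin{equation}\label{sigma}
\sigma_\ux(\sigma_\ux(\uy))=q(\ux)^2\uy\quad\text{and}\quad q(\sigma_\ux(\uy))=q(\ux)^2q(\uy).
\end{equation}

\begin{lemma}\label{Lw}
If $1\le x_0\le y_0$ and $L(\uy)\le L(\ux)\le1$, then $\uw=\sigma_\ux(\uy)$ satisfies
\[
|w_0|\ll x_0^2L(\uy)+y_0L(\ux)^2\quad\text{and}\quad L(\uw)\ll y_0L(\ux)^2 .
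\]
\end{lemma}

\begin{proof}
By \eqref{q} and \eqref{B}, we have $w_0=-x_0^2\ell(\ue(\uy))+x_0B(\ue(\ux),\ue(\uy))-y_0q(\ue(\ux))$. Moreover $\ue(\uw)=B(\ux,\uy)\ue(\ux)-q(\ux)\ue(\uy)$, where both coefficients are $\ll y_0L(\ux)$ in absolute value.
\end{proof}

\begin{lemma}\label{Liso}
Let $\ux,\uy\in\Z^3$ be linearly independent, with $\ux$ primitive and $q(\ux)=0$. Then $\|\ux\|\ll\|\ux\wedge\uy\|^2$.
\end{lemma}

\begin{proof}
The map $T\colon\uz\mapsto B(\uy,\uz)\ux-B(\ux,\uz)\uy$ has an integer matrix of norm $\ll\|\ux\wedge\uy\|$. We have $T\ux=\lambda\ux$ with $\lambda=B(\ux,\uy)$, so $|\lambda|\ll\|\ux\wedge\uy\|$. As $T$ has rank $2$ and trace $0$, its eigenvalues are $\lambda,-\lambda,0$. Hence $T-\lambda I$ has rank $2$, whether or not $\lambda=0$. The cross product of two independent rows of $T-\lambda I$ is a non-zero integer multiple of $\ux$.
\end{proof}

\section{Minimal points and finiteness}

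For $X\ge1$, let $\psi(X)$ be the minimum of $L(\ux)$ over the non-zero $\ux\in\Z^3$ with $|x_0|\le X$. Thus $c(\Xi)=\limsup X^{1/\gamma}\psi(X)$. The step function $\psi$ is positive, less than $1$, and tends to $0$. So there are points $\ux_1,\ux_2,\dots$ of $\Z^3$, with first coordinates $1=X_1<X_2<\cdots$, such that the numbers $L_i=L(\ux_i)$ decrease strictly and $\psi(X)=L_i$ for $X_i\le X<X_{i+1}$. These are the minimal points of Davenport and Schmidt. They are primitive, hence pairwise linearly independent.

The pair $\ux_i,\ux_{i+1}$ is a basis for the integer points of the plane $V_i$ that it spans. Otherwise some combination of them with coefficients in $[-1/2,1/2]$ would be a non-zero integer point $\uz$ with $|z_0|<X_{i+1}$ and $L(\uz)<L_i$. Put
\[
\delta(\ux,\uy)=\|y_0\ux-x_0\uy\|=\|y_0\ue(\ux)-x_0\ue(\uy)\|\quad\text{and}\quad\delta_i=\delta(\ux_i,\ux_{i+1}).
\]
Then $\delta_i$ depends only on $V_i$, and
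\begin{equation}\label{delta}
|\delta_i-X_{i+1}L_i|\le X_iL_{i+1}.
\end{equation}
Let $I$ be the set of $i\ge2$ with $V_{i-1}\ne V_i$. It is infinite, because $\Xi$ lies in no rational plane.

\begin{proposition}\label{Pstruct}
There is a constant $\kappa_0>0$, depending only on $q$, with the following property. Suppose that $\psi(X)\le cX^{-1/\gamma}$ for all $X\ge1$. Let $i_1<i_2<\cdots$ be the elements $i$ of $I$ with $X_i\ge P^{\kappa_0}$, and put $\uy_k=\ux_{i_k}$ and $Y_k=X_{i_k}$. Then:
\begin{itemize}
\item[(i)] for each $k\ge1$, the points $\uy_k,\uy_{k+1},\uy_{k+2}$ are linearly independent, and
\[
q(\uy_k)\ne0,\qquad L(\uy_k)\asymp Y_k^{-1},\qquad X_{i_k+1}\asymp Y_{k+1}\asymp Y_k^\gamma;
\]
\item[(ii)] for each $k\ge4$, the point $\uy_{k+1}$ is a rational multiple of $\sigma_{\uy_k}(\uy_{k-2})$;
\item[(iii)] $Y_1\ll1$.
\end{itemize}
\end{proposition}

\begin{proof}
The implied constants in the proofs of (i) and (ii) do not depend on $\kappa_0$, which we take large enough. By hypothesis, $L_i\le cX_{i+1}^{-1/\gamma}$ for all $i$.

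(i) If $i\ge2$ and $q(\ux_i)=0$, Lemma \ref{Liso} gives $X_i\ll(X_iL_{i-1})^2\ll X_i^{2/\gamma^2}$, so that $X_i\ll1$. Hence $q(\uy_k)\ne0$. For $i=i_k$, formula \eqref{q} now yields $1\ll X_iL_i$, and so $X_{i+1}\ll X_i^\gamma$. By \eqref{det},
\[
1\le|\det(\ux_{i-1},\ux_i,\ux_{i+1})|\le6X_{i+1}L_iL_{i-1}\ll X_{i+1}^{1/\gamma^2}X_i^{-1/\gamma}\ll1.
\]
Each of the upper bounds used is therefore sharp: $X_{i+1}\asymp X_i^\gamma$, $L_i\asymp X_i^{-1}$ and $L_{i-1}\asymp X_i^{-1/\gamma}$. From \eqref{delta} we get $\delta_{i_k}\asymp Y_k^{1/\gamma}$ and $\delta_{i_k-1}\asymp Y_k^{1/\gamma^2}$. Since $V_{i_k}=V_{i_{k+1}-1}$, it follows that $Y_{k+1}\asymp Y_k^\gamma$. This plane is spanned by $\uy_k,\uy_{k+1}$ and differs from $V_{i_{k+1}}$, which gives the linear independence.

(ii) By Lemma \ref{Lw} and $2-\gamma=1/\gamma^2$, the point $\uw=\sigma_{\uy_k}(\uy_{k+1})$ has $|w_0|\ll Y_{k-2}$ and $L(\uw)\ll Y_{k-2}^{-1}$. By \eqref{det},
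\[
|\det(\uw,\uy_{k-3},\uy_{k-2})|\ll Y_{k-3}^{-1}\quad\text{and}\quad|\det(\uw,\uy_{k-2},\uy_{k-1})|\ll Y_{k-2}^{-1/\gamma^2}.
\]
Both integers vanish if $\kappa_0$ is large. Then $\uw\in\Q\uy_{k-2}$, and we apply \eqref{sigma}.

(iii) Now $\kappa_0$ is fixed. Let $i$ be the largest element of $I\cup\{1\}$ below $i_1$. Then $X_i\ll1$ and $\delta_i=\delta_{i_1-1}\asymp Y_1^{1/\gamma^2}$, so it suffices to prove $\delta_i\ll1$. By \eqref{delta}, this holds whenever $X_{i+1}\ll1$. If $q(\ux_i)\ne0$, we have $1\ll X_iL_i\ll X_{i+1}^{-1/\gamma}$ and we are done. If $q(\ux_i)=0$, then \eqref{q} gives $|\ell(\ue(\ux_i))|\ll L_i^2$, and \eqref{B} gives
\[
|B(\ux_i,\ux_{i+1})|\ll L_i+X_{i+1}L_i^2\ll X_{i+1}^{-1/\gamma^3}.
\]
So either $X_{i+1}\ll1$ or $B(\ux_i,\ux_{i+1})=0$. In the second case $V_i$ has the equation $B(\ux_i,\cdot)=0$, whose coefficients are integers $\ll1$. As $\ux_i\wedge\ux_{i+1}$ is a primitive normal vector to $V_i$, we again get $\delta_i\ll1$.
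\end{proof}

\begin{corollary}
The number of $\Xi\in\cC$ with $\|\Xi\|\le R$ and $\psi(X)\le cX^{-1/\gamma}$ for all $X\ge1$ is at most $(2+c+R)^\kappa$, where $\kappa$ depends only on $q$.
\end{corollary}

\begin{proof}
By (i) and (iii), the points $\uy_1,\dots,\uy_4$ have norm $\ll1$. By (ii), they determine every line $\Q\uy_k$, and hence $\Xi=\lim\uy_k/Y_k$.
\end{proof}

Taking $q=x_1^2-x_0x_2$ and replacing $R$ by $R^2$, we obtain Theorem \ref{T1}(ii).

\section{A lower bound for the constant}

Fix $\Xi\in\cC$ with $c(\Xi)<\infty$, and write $s=s(\Xi)$. Proposition \ref{Pstruct} applies for some $c$, and we keep its notation. Limits are now taken as $k\to\infty$, and implied constants may depend on $\Xi$.

Let $m_k$ be the index of $\Z\uy_k+\Z\uy_{k+1}$ in $V_{i_k}\cap\Z^3$. Then $\delta(\uy_k,\uy_{k+1})=m_k\delta_{i_k}$. The left side is $\sim Y_{k+1}L(\uy_k)$, while $\delta_{i_k}\sim X_{i_k+1}L(\uy_k)$ by \eqref{delta}. So $X_{i_k+1}\sim Y_{k+1}/m_k$. Since $\psi(X)=L(\uy_k)$ for $Y_k\le X<X_{i_k+1}$, we deduce that
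\begin{equation}\label{alpha}
c(\Xi)\ge\limsup\alpha_k,\quad\text{where}\quad\alpha_k=L(\uy_k)(Y_{k+1}/m_k)^{1/\gamma}.
\end{equation}
Modulo $\Z\uy_k$ we have $\uy_{k+1}\equiv\pm m_k\ux_{i_k+1}$ and $\uy_{k-1}\equiv\pm m_{k-1}\ux_{i_k-1}$. Hence
\begin{equation}\label{mmn}
|\det(\uy_{k-1},\uy_k,\uy_{k+1})|=m_{k-1}m_kn_k
\end{equation}
for a positive integer $n_k$.

\begin{proposition}\label{Plow}
Put $N=\limsup n_k\,m_{k-1}^{1/\gamma^2}\,|q(\uy_k)|^{1/\gamma}$. Then $c(\Xi)^{-\gamma^3}\le(2/N)^\gamma s$.
\end{proposition}

\begin{proof}
By \eqref{det}, \eqref{q} and Proposition \ref{Pstruct}(i),
\begin{equation}\label{two}
\begin{split}
m_{k-1}m_kn_k&=Y_{k+1}|[\ue(\uy_{k-1}),\ue(\uy_k)]|+o(1)\le2Y_{k+1}L(\uy_{k-1})L(\uy_k)+o(1),\\
|q(\uy_k)|&=Y_k|\ell(\ue(\uy_k))|+o(1)\le sY_kL(\uy_k)+o(1).
\end{split}
\end{equation}
Therefore
\[
\alpha_{k-1}\alpha_k^\gamma=\frac{Y_{k+1}L(\uy_{k-1})L(\uy_k)}{m_{k-1}^{1/\gamma}m_k}\big(Y_kL(\uy_k)\big)^{1/\gamma}
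\ge(1+o(1))\frac{n_k\,m_{k-1}^{1/\gamma^2}\,|q(\uy_k)|^{1/\gamma}}{2s^{1/\gamma}} .
\]
With \eqref{alpha}, this gives $c(\Xi)^{\gamma^2}\ge N/(2s^{1/\gamma})$.
\end{proof}

Since $N\ge1$, the first assertion of Theorem \ref{T4} follows.

\section{The case of the parabola}

Now let $q=x_1^2-x_0x_2$ and $\Xi=(1,\xi,\xi^2)$ with $\xi$ extremal. As $c(-\xi)=c(\xi)$, we assume $\xi>0$. Then $\ell(\uv)=2\xi v_1-v_2$ and $s=2\xi+1$. The matrix in the next lemma is the one associated with $\xi$ in \cite[\S4]{Rsmall}. The two limit directions correspond to the two conjugates of $\xi$ studied in \cite{RML}.

\begin{lemma}\label{LS}
Suppose that $|q(\uy_k)|=1$ for all large $k$. Then there is a matrix $S=\left(\begin{smallmatrix}a&b\\ b'&r\end{smallmatrix}\right)\in\mathrm{GL}_2(\Z)$ with the following property. Put $F=r\xi^2+(b+b')\xi+a$, and define $\uv,\uv'\in\R^2$ by
\[
v_1=r\xi+b',\qquad v_1'=r\xi+b,\qquad\ell(\uv)=\ell(\uv')=F.
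\]
Let $\uv^{(k)}$ be $\uv$ for even $k$ and $\uv'$ for odd $k$. Then $F\neq0$, we have $m_{k-1}m_kn_k=|b-b'|$ for large $k$, and
\[
\alpha_k\sim\|\uv^{(k)}\|\,(m_k|F|)^{-1/\gamma}.
\]
\end{lemma}

\begin{proof}
View a point $\ux$ as the matrix $\left(\begin{smallmatrix}x_0&x_1\\ x_1&x_2\end{smallmatrix}\right)$, of determinant $-q(\ux)$. Then $\sigma_\ux(\uy)=-\ux\,\mathrm{adj}(\uy)\,\ux$. For large $k$ the matrices $\uy_k$ are unimodular, so Proposition \ref{Pstruct}(ii) reads $\uy_{k+1}=\pm\uy_k\uy_{k-2}^{-1}\uy_k$. Thus $S_k=\uy_k^{-1}\uy_{k+1}\uy_{k-1}^{-1}$ satisfies $S_{k+1}=\pm{}^tS_k$. Choose $S$ with $S_k=\pm S$ for large even $k$.

Let $\uu={}^t(1,\xi)$. The first column of $\uy_j$ is $Y_j\uu+O(Y_j^{-1})$. Comparing first columns in $\uy_k^{-1}\uy_{k+1}=S_k\uy_{k-1}$ gives $(Y_{k+1}/Y_{k-1})\uy_k^{-1}\uu=S_k\uu+o(1)$. Since $\mathrm{adj}(\ux)\uu={}^t(\xi e_1(\ux)-e_2(\ux),\,e_1(\ux))$, this means that
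\[
(Y_{k+1}/Y_{k-1})\,\ue(\uy_k)=\pm\uv^{(k)}+o(1).
\]
The second line of \eqref{two} now shows that $Y_{k+1}/(Y_kY_{k-1})\to|F|$. This ratio is $\asymp1$, so $F\ne0$, and $Y_k\ue(\uy_k)=\pm\uv^{(k)}/F+o(1)$. We have $\uv'-\uv=(b-b')(1,2\xi)$, and so $[\uv,\uv']=(b-b')F$. The first line of \eqref{two} then gives $m_{k-1}m_kn_k=|b-b'|+o(1)$.

Finally, $\omega_k=\log(|F|Y_{k+1})-\gamma\log(|F|Y_k)$ satisfies $\omega_k=-\omega_{k-1}/\gamma+o(1)$, and so tends to $0$. Hence $Y_{k+1}^{1/\gamma}\sim|F|^{1-1/\gamma}Y_k$, which yields the formula for $\alpha_k$.
\end{proof}

\begin{proposition}\label{Ppar}
The number $\beta=c(\xi)^{-\gamma^3}$ satisfies $\beta\le4\xi+2$. Moreover $\beta\le4\xi-2\gamma^3+O(1/\xi)$ for large $\xi$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Both claims hold when $\beta\le1.6\,s$. If one of $n_k\ge2$, $|q(\uy_k)|\ge2$, $m_k\ge3$ occurs infinitely often, then $N\ge3^{1/\gamma^2}$, and Proposition \ref{Plow} gives $\beta\le2^\gamma3^{-1/\gamma}s<1.6\,s$. So we may assume that $n_k=|q(\uy_k)|=1$ and $m_k\le2$ for all large $k$. Lemma \ref{LS} applies, and $t=|b-b'|=m_{k-1}m_k$ is $1$, $2$ or $4$. We shall use the identity
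\begin{equation}\label{rF}
rF=v_1v_1'+\det S .
\end{equation}
Note also that, for any $M>0$ with $c(\xi)\ge M|F|^{-1/\gamma}$ and $|F|\le sM$, we have
\begin{equation}\label{crit}
\beta\le|F|^{\gamma^2}M^{-\gamma^3}\le s\,(|F|/M^2)^\gamma .
\end{equation}
This is less than $1.6\,s$ as soon as $|F|\le\frac43M^2$.

\smallskip\emph{Case $t=1$.} Here $m_k=1$, and \eqref{crit} holds with $M=\max\{\|\uv\|,\|\uv'\|\}$. We show that $|F|\le\frac43M^2$. As $bb'$ is even, $r$ is odd. We also have $|v_1-v_1'|=1$. If $v_1v_1'\ge0$, then $M\ge1$ and \eqref{rF} gives $|F|\le M(M-1)+1\le M^2$.

Otherwise $-1/4\le v_1v_1'<0$, so that $3/4\le|rF|\le5/4$ and $M\ge1/2$. The segment joining $\uv$ to $\uv'$ contains $(0,-F)$, so $M\ge|F|$ as well. If $|r|=1$, then $|F|\le\frac43F^2\le\frac43M^2$. If $|r|\ge5$, then $|F|\le1/4\le M^2$. If $|r|=3$, then $\det S\equiv-bb'\not\equiv-1\pmod3$. Thus $\det S=1$, and $|F|\le1/3\le\frac43M^2$.

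\smallskip In the two remaining cases $N=2^{1/\gamma^2}$, and Proposition \ref{Plow} gives $\beta\le2s$. This proves the first claim. From now on, $\xi$ is large.

\smallskip\emph{Case $t=2$.} The $m_k$ are alternately $1$ and $2$. By symmetry, assume that $m_k=1$ for even $k$. Then \eqref{crit} holds with $M=\max\{\|\uv\|,2^{-1/\gamma}\|\uv'\|\}$. We have $4\xi\le\|\uv-\uv'\|\le(1+2^{1/\gamma})M$ and $1+2^{1/\gamma}<8/3$. So $|F|/M^2\le s/M\le4/3$.

\smallskip\emph{Case $t=4$.} Here $m_k=2$. Changing the sign of $S$ if needed, assume $F>0$. Put $u=(v_1+v_1')/2$. Then $\{v_1,v_1'\}=\{u-2,u+2\}$, and
\[
M:=\max\{\|\uv\|,\|\uv'\|\}=\max\{|u|+2,\ 4\xi+|2\xi u-F|\}.
\]
As $2\gamma^3<9$, we may suppose that $\beta\ge4\xi-9$. Lemma \ref{LS} then gives
\[
4\xi-9\le\beta\le(2F)^{\gamma^2}M^{-\gamma^3}\le(2s)^{\gamma^2}M^{-\gamma}.
\]
Since $M\ge4\xi$, this forces $M=4\xi+O(1)$ and $F=8\xi^2+O(\xi)$. The formula for $M$ shows that $F=2\xi u+O(1)$, so $u=4\xi+O(1)$. Now \eqref{rF} reads $rF=u^2+O(1)$, and the integer $r$ must be $2$. It follows that $u^2=4\xi u+O(1)$, that is, $u=4\xi+O(1/\xi)$. Hence $2F=16\xi^2+O(1)$ and $M\ge4\xi+2+O(1/\xi)$. As $2\gamma^2-\gamma^3=1$, we conclude that
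\[
\beta\le4\xi\Big(1+\frac1{2\xi}\Big)^{-\gamma^3}+O(1/\xi)=4\xi-2\gamma^3+O(1/\xi).\qedhere
\]
\end{proof}

\section{Construction of points with a small constant}

We return to a general form $q$. We use the recurrence of \cite[\S6]{R1}, in the form given in \cite[\S5]{Rcon}. The new feature is that we start from two points on the line at infinity $x_0=0$, and follow the dependence of the errors on the third point.

\begin{proposition}\label{Pcon}
Let $K\ge1$. Let $\uy_{-2},\uy_{-1},\uy_0\in\Z^3$ be linearly independent points at which $q=\pm1$, with respective first coordinates $0$, $0$ and $r\ge1$. Put
\[
A=|B(\uy_{-1},\uy_0)|\quad\text{and}\quad A'=|B(\uy_{-2},\uy_0)|.
\]
Assume that $|B(\uy_{-2},\uy_{-1})|\le K$, that $A/A'$ and $\|\uy_{-2}\|/\|\uy_{-1}\|$ lie in $[1/K,K]$, and that $A$ is large enough in terms of $K$. For $k\ge0$, define
\begin{equation}\label{rec}
\uy_{k+1}=\tau_k\uy_k-\uy_{k-2},\quad\text{where}\quad\tau_k=q(\uy_k)B(\uy_k,\uy_{k-2}).
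\end{equation}
Put $Y_k=|y_{k,0}|$ and
\[
\mu=\max\{A\|\uy_{-2}\|,\,A'\|\uy_{-1}\|\}\,\Big(\frac r{AA'}\Big)^{1/\gamma}.
\]
Then $Y_0<Y_1<\cdots$ and $Y_{k+1}/Y_k\to\infty$. Moreover, there is a point $\Xi\in\cC$ for which $L(\uy_0)\ll\|\uy_{-2}\|/A$, $L(\uy_{k+1})/L(\uy_k)\to0$, and
\begin{equation}\label{main}
\limsup_{k\to\infty}L(\uy_k)Y_{k+1}^{1/\gamma}=(1+O(A^{-2}))\mu,\qquad
\sup_{k\ge0}L(\uy_k)Y_{k+1}^{1/\gamma}\ll A^{1/\gamma^5}\mu .
\end{equation}
The implied constants depend only on $K$.
\end{proposition}

\begin{proof}
By induction, $q(\uy_{k+1})=q(\uy_{k-2})=\pm1$. The determinant of three consecutive points is constant up to sign. Put $b_k=B(\uy_k,\uy_{k+1})$ and $t_k=|b_k|$ for $k\ge-2$. For $k\ge0$, we find from \eqref{rec} that $b_k=B(\uy_k,\uy_{k-2})$, and then that $b_{k+1}=\tau_kb_{k-1}-b_{k-2}$. So $t_{-2}\le K$, $t_{-1}=A$, $t_0=A'$, and
\[
t_{k+1}=t_kt_{k-1}(1+\eta_k)\quad\text{with}\quad|\eta_k|\le\frac{t_{k-2}}{t_kt_{k-1}}\qquad(k\ge0).
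\]
For large $A$, this gives $t_1\asymp A^2$ and, inductively, $t_{k+1}\ge2t_k$ for $k\ge0$. Thus $|\eta_0|\ll A^{-2}$ and $|\eta_k|\le K/t_k$ for $k\ge1$. The sums $\sum_{k\ge1}1/t_k$ and $\sum_{k\ge0}|\eta_k|$ are therefore $O(A^{-2})$.

Write $U\approx V$ if $U=(1+O(A^{-2}))V$ uniformly in $k$. We have $|Y_{k+1}-t_kY_k|\le Y_{k-2}$ and $Y_{-2}=Y_{-1}=0$. So the $Y_k$ increase for $k\ge0$, and
\begin{equation}\label{Y}
Y_{k+1}\approx rt_0t_1\cdots t_k\approx rt_{k+2}/(AA')\qquad(k\ge0).
\end{equation}

Next we construct a solution of \eqref{rec} which tends to zero. Put $\epsilon_{-2}=\epsilon_{-1}=1$ and $\epsilon_k=\epsilon_{k-2}/\tau_k$ for $k\ge0$. Then $|\epsilon_k|\approx A/t_{k+1}$ for even $k$, and $|\epsilon_k|\approx A'/t_{k+1}$ for odd $k$. The ratios $\theta_k=\epsilon_{k+1}/\epsilon_{k-2}$ satisfy $|\theta_k|\ll1/t_{k+1}$, so that $\sum_{k\ge0}|\theta_k|\ll A^{-2}$. Let $\bar k\in\{-2,-1\}$ have the parity of $k$. By the contraction principle, there is a bounded sequence $(\uf_k)_{k\ge-2}$ in $\{0\}\times\R^2$ with
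\[
\uf_k=-\uy_{\bar k}+\sum_{0\le j\le k,\ j\equiv k\ (2)}\theta_j\uf_{j+1},
\]
and it satisfies $\|\uf_k\|\approx\|\uy_{\bar k}\|$. Multiplying $\uf_k=\uf_{k-2}+\theta_k\uf_{k+1}$ by $\epsilon_{k-2}$, we see that $\uz_k=\epsilon_k\uf_k$ obeys $\uz_{k+1}=\tau_k\uz_k-\uz_{k-2}$.

Define $\Xi=(\uy_0+\uz_0)/r$. The sequences $\uy_k+\uz_k$ and $y_{k,0}\Xi$ satisfy the same linear recurrence and agree for $k=-2,-1,0$. So they coincide. This means that $\ue(\uy_k)=\uz_k$, and therefore
\begin{equation}\label{L}
t_{k+1}L(\uy_k)\approx\begin{cases}A\|\uy_{-2}\|&\text{for even $k$,}\\ A'\|\uy_{-1}\|&\text{for odd $k$.}\end{cases}
\end{equation}
In particular $q(\Xi)=\lim q(\uy_k)/Y_k^2=0$. An integer linear form vanishing at $\Xi$ vanishes at $\uy_k$ for all large $k$, and so is zero. Thus $\Xi\in\cC$.

Finally, $\omega_k=\log t_{k+1}-\gamma\log t_k$ satisfies $\omega_k=-\omega_{k-1}/\gamma+\log(1+\eta_k)$ and $\omega_0=\gamma^{-2}\log A+O(1)$. Hence
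\[
t_{k+2}^{1/\gamma}/t_{k+1}=\exp(\omega_{k+1}/\gamma)\approx\exp\big((-1)^{k+1}\gamma^{-k-2}\omega_0\big).
\]
The right side tends to $1$, and for $k\ge0$ it is at most $\exp(\omega_0/\gamma^3)\ll A^{1/\gamma^5}$. Together with \eqref{Y} and \eqref{L}, this proves all the assertions.
\end{proof}

In the next three proofs $q=x_1^2-x_0x_2$, so $B(\ux,\uy)=2x_1y_1-x_0y_2-x_2y_0$, and we take $K=2$. The first two use the initial points
\begin{equation}\label{fam}
\uy_{-2}=(0,1,j-1),\qquad\uy_{-1}=(0,1,j),\qquad\uy_0=(1,p,p^2-1).
\end{equation}
They form a basis of $\Z^3$, they have $q=1$, and they give $A=2p-j$ and $A'=2p-j+1$.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Take $j=1$ and $p$ large. The proposition gives $\xi=p+O(1/p)$, with $\mu\asymp p^{-1/\gamma^3}$. Since $Y_0=1$, each $X\ge1$ lies in some interval $[Y_k,Y_{k+1}]$ with $k\ge0$. Then
\[
X^{1/\gamma}\psi(X)\le L(\uy_k)Y_{k+1}^{1/\gamma}\ll p^{1/\gamma^5-1/\gamma^3}=p^{-1/\gamma^4}.\qedhere
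\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Given $c>0$, take $j=\lceil c(2p)^{1/\gamma^3}\rceil$ in \eqref{fam}. Then $\mu\to c$ as $p\to\infty$. By \eqref{main}, it suffices to show that $c(\xi)=\limsup L(\uy_k)Y_{k+1}^{1/\gamma}$. The inequality $\le$ is clear.

For the converse, fix $0<\rho<1$. Suppose that $k$ is large and that a non-zero $\ux\in\Z^3$ has $|x_0|\le\rho Y_{k+1}$ and $L(\ux)<L(\uy_k)$. Then $|\det(\ux,\uy_k,\uy_{k+1})|\le6Y_{k+1}L(\uy_k)^2<1$. Since $\uy_k,\uy_{k+1}$ are part of a basis of $\Z^3$, we get $\ux=u\uy_k+u'\uy_{k+1}$ with $u,u'\in\Z$. The bound on $L(\ux)$ forces $u'\ne0$ and $|u|\le2|u'|$. So $|x_0|\ge Y_{k+1}-2Y_k$, a contradiction. Thus $\psi(\rho Y_{k+1})\ge L(\uy_k)$ for large $k$, and we let $\rho$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For a large odd integer $p$, take
\[
\uy_{-2}=(0,1,1),\qquad\uy_{-1}=(0,1,-1),\qquad\uy_0=\big(2,\,p,\,(p^2+1)/2\big).
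\]
The values of $q$ are $1,1,-1$, and we have $A=2p+2$, $A'=2p-2$ and $r=2$. We obtain $\xi=p/2+O(1/p)$.

The three points are congruent to $(0,1,1)$ modulo $2$. By induction every $\tau_k$ is even, and every $\uy_k$ lies in that class. So, for a suitable sign, $\ux=(\uy_{k+1}\pm\uy_k)/2$ is a non-zero integer point with $|x_0|\le Y_{k+1}/2$ and $L(\ux)\sim L(\uy_k)/2$. Use $\uy_k$ when $Y_k\le X\le Y_{k+1}/2$, and $\ux$ when $Y_{k+1}/2\le X\le Y_{k+1}$. Since $1/2<2^{-1/\gamma}$, we get
\[
c(\xi)\le2^{-1/\gamma}\limsup L(\uy_k)Y_{k+1}^{1/\gamma}=(1+O(p^{-2}))(2p+2)(2p)^{-2/\gamma}.
\]
Hence $c(\xi)^{-\gamma^3}\ge2p-2\gamma^3+O(1/p)=4\xi-2\gamma^3+O(1/\xi)$. Proposition \ref{Ppar} supplies the remaining inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The inequality was proved in Section 4, and $s$ is bounded on an ellipse. It remains to construct the sequence. A fixed rational affine change of coordinates, or a rescaling of $q$, alters $c(\Xi)$ and $s(\Xi)$ by bounded factors. A parabola thus reduces to the case just treated. A hyperbola reduces either to $q=x_0^2-x_1x_2$, or to $q=x_1^2-dx_2^2-hx_0^2$ with integers $h\ne0$ and $d>0$, where $d$ is not a square.

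In the first case, start from $(0,1,1)$, $(0,1,-1)$ and $(1,p,0)$. Then $A=A'=p$.

In the second case, choose an integer $\nu\ge1$ such that $d\nu^2+h$ is positive and not a square. This is possible because the successive differences of $\sqrt{d\nu^2+h}$ tend to $\sqrt d\notin\Z$. Solve the Pell equations $z^2-(d\nu^2+h)r^2=1$ and $u^2-du'^2=1$ in positive integers, and write
\[
z_n+z_n'\sqrt d=(z+\nu r\sqrt d)(u+u'\sqrt d)^n.
\]
Start from $(0,1,0)$, $(0,u,u')$ and $(r,z_n,z_n')$. These points have $q=1$, and they give $A=2z_{n-1}$ and $A'=2z_n$.

In both cases Proposition \ref{Pcon} applies with fixed $K$ and $r$, and with $A\to\infty$. The resulting points satisfy $s(\Xi)\asymp A$ and $c(\Xi)\ll\mu\ll A^{-1/\gamma^3}$.
\end{proof}

\section{The dual problem}

We return to the notation of Section 4, with $\Xi=(1,\xi,\xi^2)$. For $\uu\in\Z^3$, put $H(\uu)=\max\{|u_1|,|u_2|\}$. Let $\psi^*(H)$ be the minimum of $|\uu\cdot\Xi|$ over the non-zero $\uu\in\Z^3$ with $H(\uu)\le H$, so that $c^*(\xi)=\limsup H^{\gamma^2}\psi^*(H)$. We shall use the identity
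\begin{equation}\label{dual}
\uu\cdot\ux=x_0\,\uu\cdot\Xi-\uu\cdot\ue(\ux).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T5}]
Put $Z_k=X_{i_k+1}$, $\uu_k=\ux_{i_k}\wedge\ux_{i_k+1}$ and $H_k=H(\uu_k)=\delta_{i_k}$. The point $\uu_k$ is primitive, and $H_k\sim Z_kL(\uy_k)\asymp Y_k^{1/\gamma}$. Hence
\[
\alpha_k^{\gamma^2}\sim H_k^{\gamma^2}/Z_k\sim H_k^\gamma L(\uy_k).
\]
Applying \eqref{dual} to $\uy_{k+1}$ gives $|\uu_k\cdot\Xi|\ll H_kY_{k+1}^{-2}\asymp H_{k+1}^{-\gamma^2}$. Let $\alpha=\limsup\alpha_k$.

We first show that $c(\xi)=\alpha$. Let $Z_k\le X\le Y_{k+1}$, and suppose for instance that $|u_{k,2}|=H_k$. In the coordinates $(x_0,e_1)$, the integer points of $V_{i_k}$ form a lattice of covolume $H_k$. By Minkowski's theorem, it has a non-zero point with $|x_0|\le X$ and $|e_1|\le H_k/X$. By \eqref{dual}, this point has $|e_2|\le|e_1|+O(Y_{k+1}^{-1})$. So $\psi(X)\le(1+o(1))H_k/X$, and $X^{1/\gamma}\psi(X)\le(1+o(1))\alpha_k$. The point $\uy_k$ gives the last bound for $Y_k\le X\le Z_k$ too. With \eqref{alpha}, the claim follows.

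Next, a non-zero $\uu\in\Z^3$ with $H(\uu)<H_k$ is not a multiple of $\uu_k$. So $\uu\cdot\ux\ne0$ for $\ux=\ux_{i_k}$ or $\ux=\ux_{i_k+1}$. Since $H_kL(\uy_k)\to0$, formula \eqref{dual} gives $|\uu\cdot\Xi|\ge(1+o(1))/Z_k$. Thus $c^*(\xi)\ge\alpha^{\gamma^2}$.

For the reverse inequality, let $H_{k-1}\le H\le H_k$. If $H\le H_k^{0.9}$, the point $\uu_{k-1}$ shows that $H^{\gamma^2}\psi^*(H)=o(1)$. Otherwise $Y_k=o(H^2)$, and $H'=H-2Y_k/H\sim H$. Suppose for instance that $|e_1(\uy_k)|=L(\uy_k)$. As $\uy_k$ is primitive, the points $\uu\in\Z^3$ orthogonal to it form a lattice of covolume $Y_k$ in the coordinates $(u_1,u_2)$. By Minkowski's theorem, it has a non-zero point with
\[
|u_2|\le H'\quad\text{and}\quad|\uu\cdot\ue(\uy_k)|\le Y_kL(\uy_k)/H'.
\]
Then $|u_1|\le H'+Y_k/H'\le H$, and \eqref{dual} gives $|\uu\cdot\Xi|\le L(\uy_k)/H'$. Therefore $H^{\gamma^2}\psi^*(H)\le(1+o(1))H_k^\gamma L(\uy_k)$, and $c^*(\xi)\le\alpha^{\gamma^2}$.
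\end{proof}

\end{document}
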